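\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bv}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bz}{\bm{z}}
\newcommand{\by}{\bm{y}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\cl}{\overline{\Omega}}

\title{A short existence proof for steady rotational\\
ideal flows in domains with edges}
\author{Claude}
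\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Seth's theorem on existence, local uniqueness and
stability of steady Euler flows with vorticity in curved pipes whose ends
are perpendicular to the wall. Regularity at the edges is reduced to
regularity in a half-space, by reflection and one Neumann series. The
vorticity is given by Cauchy's formula and estimated with the chain rule.
No theory of elliptic problems in polyhedra or of transport equations in
Besov spaces is needed. The original assumptions on the streamlines of the
base flow turn out to be superfluous.
\end{abstract}

\section{Introduction}

The velocity $\bv$ and pressure $p$ of an ideal fluid in steady motion
through a bounded, simply connected domain $\Omega\subset\R^3$ obey
\begin{alignat}{2}
(\bv\cdot\nabla)\bv+\nabla p&=0&&\qquad\text{in }\Omega,\label{E1}\\
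\divv\bv&=0&&\qquad\text{in }\Omega,\label{E2}\\
\bv\cdot\bn&=\phi&&\qquad\text{on }\partial\Omega.\label{E3}
\end{alignat}
Here $\bn$ is the exterior unit normal and the flux $\phi$ is prescribed.
Irrotational solutions come from a Neumann problem for the velocity
potential. For rotational ones the problem is nonlinear, and further data
must be given where the fluid enters.

Alber \cite{Alber} constructed rotational solutions near a given flow in a
smooth domain, prescribing the Bernoulli function and the normal vorticity
on the inflow set. His iteration, of a type proposed by Grad and Rubin
\cite{GR58}, was developed further by Tang and Xin \cite{TX}, and by
Molinet \cite{Molinet} for compressible flows and edges with small angles.
Buffoni and Wahl\'en \cite{BW} treat a periodic slab by another method.
Straight pipes are studied by Chen and Xie \cite{CX} and Weng and Yao
\cite{WY} for subsonic flows, and by Guo and Wang \cite{GW} for unsteady
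flows.

Our subject is the theorem of Seth \cite[Theorem 3.1]{Seth}, of which we
know no proof other than the original one. In it the boundary is made of an
inlet $\partial\Omega_-$, an outlet $\partial\Omega_+$ and a wall
$\partial\Omega_0$. All three may be curved, and they meet at right angles
along lines of curvature. Like Seth, we use Alber's iteration. It alternates
between the \emph{div-curl problem}
\begin{equation}\tag{$\mathcal{DCP}$}\label{DCP}
\curl\bw=\bff,\quad\divv\bw=0\quad\text{in }\Omega,\qquad
\bw\cdot\bn=0\quad\text{on }\partial\Omega,
\end{equation}
and the \emph{transport problem}
\begin{equation}\tag{$\mathcal{TP}$}\label{TP}
(\bv\cdot\nabla)\bff=(\bff\cdot\nabla)\bv\quad\text{in }\Omega,\qquad
\bff=\bff_0\quad\text{on }\partial\Omega_-.
\end{equation}
Nearly all the work lies in solving these with $\bv,\bw\in H^{2+\sigma}$
and $\bff\in H^{1+\sigma}$, where $1/2<\sigma<1$. We simplify both steps.

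In \cite{Seth}, \eqref{DCP} becomes three coupled Poisson problems for a
vector potential, with mixed inhomogeneous boundary conditions. These
require solvability and trace theorems for polyhedra and multiplier
theorems in spaces of negative order. We keep the idea of flattening the
edge and perturbing, but apply it to $\bw$ itself. The Piola transform
preserves the divergence and the boundary condition exactly, so the local
problem is a single equation $\bz=\bm r+S\bz$, in which $S$ is a small
matrix followed by the Leray projection. The equation makes sense in $L^2$,
and its Neumann series gives all the regularity, in the manner of Meyers
\cite{Meyers}. In the flat wedge we split the data into two parts, each of
which can be reflected across one face without loss of smoothness.
Reflection is a classical tool at right angles, used for straight pipes in
\cite{CX,GW}. The role of the lines of curvature was discovered in
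\cite{Seth}.

For \eqref{TP}, the argument in \cite{Seth} patches together local
solutions, obtained from Besov space theory, along chains of balls. Seth
remarks that streamline coordinates would be simpler if a suitable
composition theorem were available. Such theorems exist for diffeomorphisms
of $\R^d$ \cite{IKT,BV}, but we need much less. Only functions in
$H^{1+\sigma}$ have to be composed, and $1+\sigma<2$. It is therefore
enough that the coordinates are $C^1$ and $W^{2,3}$, and this follows from
a linear ordinary differential equation. (Similar changes of variables are
used for Maxwell's equations in \cite{FP}.) Finally, the potential of the
base flow increases along every streamline. This bounds the travel times,
and it provides an exponential weight, like the one in \cite{GW}, with
which uniqueness and stability follow from one integration by parts.

Section \ref{sec:spaces} lists the textbook facts that we use. Section
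\ref{sec:main} states the theorem and derives it from the two linear
problems, which are solved in Sections \ref{sec:DCP} and \ref{sec:TP}.
Section \ref{sec:irr}, which is not part of the proof, shows that the
inflow condition on the base flow is necessary. No result of \cite{Alber}
or \cite{Seth} is used.

\section{Function Spaces}\label{sec:spaces}

We fix $\sigma\in(1/2,1)$ and write $a\lesssim b$ for $a\le Cb$. The ball
of radius $r$ about the origin is $B_r$. Sobolev spaces of scalars, vectors
and matrices have the same symbols, and on manifolds they are defined with
a finite atlas. Below, $\Gamma$ is a compact $C^4$ surface with boundary.
For (S1)--(S5) see \cite[Chapters 1, 2]{Grisvard} and \cite{LM}.

\begin{itemize}
\item[(S1)] On Lipschitz domains the spaces $H^r$ have bounded extension
operators and form an interpolation scale. In three dimensions
$H^1\subset L^6$, $H^{1+\sigma}\subset C^0\cap W^{1,3}$ and
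$H^{2+\sigma}\subset C^1$, and $H^{1+\sigma}$, $H^{2+\sigma}$ are algebras.
Both $W^{1,3}(\Gamma)$ and $H^{1+\sigma}(\Gamma)$ are Banach algebras
embedded in $C^0(\Gamma)$. For $0\le r\le3$, multiplication by $C^3$
functions and $C^4$ changes of variables are bounded on $H^r$.

\item[(S2)] For an interval $I$ and $r\ge0$,
$H^r(I\times\Gamma)=L^2(I;H^r(\Gamma))\cap H^r(I;L^2(\Gamma))$.

\item[(S3)] If $r>k+1/2$, the trace $F\mapsto\partial_1^kF|_{x_1=0}$ is
bounded from $H^r$ to $H^{r-k-1/2}$, both on $\{x_1>0\}$ and on
$\{x_1,x_2>0\}$. On the half-space it has a bounded right inverse.

\item[(S4)] Let $U$ be $\R^d$ or a half-space $\{x_j>0\}$, and let
$F\in H^r(U\cap\{x_i>0\})$, where $i\ne j$, $0\le r<2$ and
$r\ne\frac12,\frac32$. The odd extension of $F$ in $x_i$ lies in $H^r(U)$
if $r<1/2$ or $F|_{x_i=0}=0$. The even extension does if $r<3/2$ or
$\partial_iF|_{x_i=0}=0$. In these cases its norm is
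$\lesssim\norm{F}_{H^r}$.

\item[(S5)] Let $\Delta^{-1}$ be convolution with $-1/(4\pi|x|)$. If
$F\in L^2(\R^3)$ is supported in $B_3$ and is odd or even in $x_i$, then
\[
\norm{\nabla\Delta^{-1}F}_{H^{r+1}(\{x_i>0\})}
\lesssim\norm{F}_{H^r(\{x_i>0\})},\qquad0\le r\le2.
\]
\end{itemize}

In (S5) the function $\Delta^{-1}F$ has the parity of $F$, so it solves a
homogeneous Dirichlet or Neumann problem in the half-space. Its derivatives
are $O(|x|^{-2})$ at infinity. Thus (S5) is the usual regularity theorem at
a flat boundary for $r=0,2$, followed by interpolation. The last fact is
\cite[Chapter I, Theorems 2.9 and 3.4]{GiR}, with the bound supplied by the
open mapping theorem.

\begin{itemize}
\item[(S6)] Let $\Omega\subset\R^3$ be a bounded, simply connected
Lipschitz domain with connected boundary. A curl-free field in
$L^2(\Omega)$ is the gradient of a function in $H^1(\Omega)$. A
divergence-free field $\bff\in L^2(\Omega)$ equals $\curl\bm W$ for some
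$\bm W$ with $\norm{\bm W}_{H^1}\lesssim\norm{\bff}_{L^2}$.
\end{itemize}

\section{Main Result}\label{sec:main}

We first spell out the geometric setting of \cite{Seth}.

\begin{definition}\label{def}
Let $\Omega\subset\R^3$ be a bounded, simply connected domain whose
boundary is connected and is the union of the closures of three disjoint,
relatively open faces $\partial\Omega_-$, $\partial\Omega_+$,
$\partial\Omega_0$, with
$\overline{\partial\Omega_-}\cap\overline{\partial\Omega_+}=\emptyset$.
We call $\Omega$ \emph{admissible} if the faces are $C^4$ and meet at right
angles along the edges
$\partial\partial\Omega_\pm=\overline{\partial\Omega_\pm}\cap
\overline{\partial\Omega_0}$, and the edges are lines of curvature of the
faces.
\end{definition}

Thus $\cl$ is given near a point of a face by one inequality $\rho_1\ge0$,
and near a point of an edge by two inequalities $\rho_1,\rho_2\ge0$. The
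$\rho_i$ are $C^4$, and their gradients are nonzero and are orthogonal on
the edge. The unit tangent $\bt$ of an edge is a principal direction of
both adjacent faces. From now on $\Gamma=\overline{\partial\Omega_-}$.
The faces are labelled by the sign of the flux: for some $c>0$,
\begin{equation}\label{sign}
\phi\le-c\ \text{ on }\partial\Omega_-,\qquad
\phi=0\ \text{ on }\partial\Omega_0,\qquad
\phi\ge0\ \text{ on }\partial\Omega_+.
\end{equation}
By \emph{data} we mean a pair
$(g,h)\in H^{2+\sigma}(\Gamma)\times H^{1+\sigma}(\Gamma)$. With $\nabla_T$
the tangential gradient, we put
\[
|g,h|_r=\norm{h}_{H^r(\Gamma)}+\norm{\nabla_Tg}_{H^r(\Gamma)}.
\]
Differences are written $[a]=a^{(1)}-a^{(2)}$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be admissible and let $\phi$ satisfy \eqref{sign}. Let
$(\bv_0,p_0)\in H^{2+\sigma}(\Omega)$ solve \eqref{E1}--\eqref{E3}, with
$\curl\bv_0=0$ and $\inf_\Omega|\bv_0|>0$. There are
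$\hat\gamma,K_1,K_2,K_3>0$ for which the following holds.

(i) For all data with
\begin{gather}
h=0,\quad\nabla_Tg=0\qquad\text{on }\partial\partial\Omega_-,\label{edge}\\
|g,h|_{1+\sigma}\le K_1,\label{small}
\end{gather}
the equations \eqref{E1}--\eqref{E3} have a solution
$(\bv,p)\in H^{2+\sigma}(\Omega)$ such that
\begin{equation}\label{BC}
\bn\cdot\curl\bv=h,\qquad
\tfrac12|\bv|^2+p=g+\tfrac12|\bv_0|^2+p_0\qquad\text{on }\partial\Omega_-.
\end{equation}

(ii) This solution satisfies
\begin{equation}\label{close}
\norm{\bv-\bv_0}_{H^{2+\sigma}(\Omega)}\le\hat\gamma,
\end{equation}
and no other solution of \eqref{E1}--\eqref{E3}, \eqref{BC} in
$H^{2+\sigma}(\Omega)$ does.

(iii) Any two solutions that satisfy \eqref{close}, and whose data satisfy
\eqref{small}, obey
\[
\norm{[\bv]}_{H^1(\Omega)}\le K_2\,\big|[g],[h]\big|_0,\qquad
\norm{[p]}_{H^1(\Omega)}\le
K_3\Big(\big|[g],[h]\big|_0+\norm{[g]}_{L^2(\Gamma)}\Big).
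\]
\end{theorem}

\begin{remark}
In \cite{Seth} the streamlines of $\bv_0$ are also assumed to be of finite
length and not closed. We do not need this. The bound $\phi\le-c$ is not
displayed in the theorem there, but it is taken as given in
\cite[Section 5.2]{Seth}, and by Proposition \ref{prop:nec} part (i) is
false without it. Being the normal trace of $\bv_0$, the flux has mean zero
and belongs to $H^{3/2+\sigma}$ on each face.
\end{remark}

\subsection{Proof of the Main Result}

Let $V_\gamma$ be the set of divergence-free fields $\bu$ with
$\bu\cdot\bn=0$ on $\partial\Omega$ and
$\norm{\bu}_{H^{2+\sigma}(\Omega)}\le\gamma$. Write $\bv_0=\nabla\psi$ with
$\psi\in C^2(\cl)$, and put $m=\frac12\inf|\bv_0|^2$. We fix $\hat\gamma$
so small that
\begin{equation}\label{mono}
\bv\cdot\nabla\psi\ge m\quad\text{in }\cl
\qquad\text{for all }\bv\in\bv_0+V_{\hat\gamma}.
\end{equation}
All implied constants below are independent of $\bv$ in this set and of the
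data.

In terms of the Bernoulli function $\beta=\frac12|\bv|^2+p$, equation
\eqref{E1} reads
\begin{equation}\label{Lamb}
\bv\times\curl\bv=\nabla\beta .
\end{equation}
In particular $\beta_0=\frac12|\bv_0|^2+p_0$ is constant. On $\Gamma$ we
have $\bn\times(\bv\times\bff)=(\bn\cdot\bff)\bv-\phi\bff$ for every vector
$\bff$, and therefore
\begin{equation}\label{f0}
\bn\cdot\bff=h\ \text{ and }\ (\bv\times\bff)_T=\nabla_Tg
\quad\Longleftrightarrow\quad
\bff=\bff_0:=\frac{h\bv-\bn\times\nabla_Tg}{\phi}.
\end{equation}
The next two theorems are proved in Sections \ref{sec:TP} and
\ref{sec:DCP}, respectively.

\begin{theorem}\label{thm:TP}
Let $\bv\in\bv_0+V_{\hat\gamma}$, let $(g,h)$ be data, and define $\bff_0$
by \eqref{f0}. Then \eqref{TP} has exactly one solution
$\bff\in H^{1+\sigma}(\Omega)$. It is divergence free, it vanishes on
$\overline{\partial\Omega_0}$ if \eqref{edge} holds, and
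\begin{equation}\label{T1}
\norm{\bff}_{H^{1+\sigma}(\Omega)}\lesssim|g,h|_{1+\sigma}.
\end{equation}
For two triples $(\bv^{(j)},g^{(j)},h^{(j)})$ we have
\begin{equation}\label{T2}
\norm{[\bff]}_{L^2(\Omega)}\lesssim\big|[g],[h]\big|_0
+|g^{(2)},h^{(2)}|_{1+\sigma}\norm{[\bv]}_{H^1(\Omega)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:DCP}
For every divergence-free $\bff\in L^2(\Omega)$, \eqref{DCP} has exactly
one solution $\bw\in H^1(\Omega)$, and
$\norm{\bw}_{H^1}\lesssim\norm{\bff}_{L^2}$. If moreover
$\bff\in H^{1+\sigma}(\Omega)$ and $\bt\cdot\bff=0$ on the edges, then
$\bw\in H^{2+\sigma}(\Omega)$ and
$\norm{\bw}_{H^{2+\sigma}}\lesssim\norm{\bff}_{H^{1+\sigma}}$.
\end{theorem}

Given data and $\bu\in V_{\hat\gamma}$, solve \eqref{TP} with
$\bv=\bv_0+\bu$, then solve \eqref{DCP}, and set
$\mathcal B(\bu)=\bw\in H^1(\Omega)$.

\begin{lemma}\label{lem:equiv}
A field $\bu\in V_{\hat\gamma}$ is fixed by $\mathcal B$ if and only if
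$\bv=\bv_0+\bu$ solves \eqref{E1}--\eqref{E3}, \eqref{BC} with some
$p\in H^{2+\sigma}(\Omega)$. This $p$ is unique.
\end{lemma}

\begin{proof}
For divergence-free $\bff$ the equation in \eqref{TP} says that
$\curl(\bv\times\bff)=0$. If $(\bv,p)$ is a solution, then
$\curl\bv=\curl\bu$ solves \eqref{TP} by \eqref{Lamb} and \eqref{f0}.
Uniqueness in the two theorems gives $\mathcal B(\bu)=\bu$.

Conversely, let $\mathcal B(\bu)=\bu$, so that $\bff=\curl\bv$. By (S6),
$\bv\times\bff=\nabla\beta$ for some $\beta$, and $\beta\in H^{2+\sigma}$
because $\bv\times\bff\in H^{1+\sigma}$. By \eqref{f0},
$\bn\cdot\curl\bv=h$ and $\nabla_T(\beta-g)=0$ on $\Gamma$. Since $\Gamma$
is connected (Lemma \ref{lem:lines}), exactly one choice of the additive
constant gives $\beta=g+\beta_0$ there. Take $p=\beta-\frac12|\bv|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For two fields in $V_{\hat\gamma}$ and two sets of data satisfying
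\eqref{small}, Theorems \ref{thm:TP} and \ref{thm:DCP} give
\begin{equation}\label{contr}
\norm{[\bw]}_{H^1}+\norm{[\bff]}_{L^2}
\le C\big|[g],[h]\big|_0+CK_1\norm{[\bu]}_{H^1}.
\end{equation}
If \eqref{edge} holds as well, then $\bff$ vanishes on both edges, and so
$\norm{\mathcal B(\bu)}_{H^{2+\sigma}}\le CK_1$. Choose $K_1$ with
$CK_1\le\min(\hat\gamma,1/2)$. Then $\mathcal B$ maps $V_{\hat\gamma}$ to
itself and contracts the $H^1$ distance. The set $V_{\hat\gamma}$ is weakly
compact in $H^{2+\sigma}$, hence closed in $H^1$. Banach's fixed point
theorem and Lemma \ref{lem:equiv} give (i) and (ii).

In (iii) we have $[\bw]=[\bu]=[\bv]$ by Lemma \ref{lem:equiv}, so
\eqref{contr} yields
$\norm{[\bv]}_{H^1}+\norm{[\bff]}_{L^2}\lesssim|[g],[h]|_0$. The same bound
follows for the $L^2$ norm of
$\nabla[\beta]=\bv^{(1)}\times[\bff]+[\bv]\times\bff^{(2)}$. As
$[\beta]=[g]$ on $\Gamma$, Poincar\'e's inequality gives
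$\norm{[\beta]}_{H^1}\lesssim|[g],[h]|_0+\norm{[g]}_{L^2(\Gamma)}$.
Finally, $[p]=[\beta]-\frac12(\bv^{(1)}+\bv^{(2)})\cdot[\bv]$, and the
$\bv^{(j)}$ are bounded in $C^1$.
\end{proof}

\section{Div-Curl Problem}\label{sec:DCP}

Here we prove Theorem \ref{thm:DCP}. Throughout, $s$ is one of the three
numbers $0$, $\sigma$, $1+\sigma$.

\subsection{Auxiliary Results}

Let $Q=\{x\in\R^3:x_1>0,\ x_2>0\}$. We call its edge $\{x_1=x_2=0\}$ the
\emph{axis}.

\begin{lemma}\label{lem:scalar}
Let $F\in L^2(\R^3)$ be supported in $B_2$ and be odd or even in each of
$x_1$, $x_2$, with $F|_Q\in H^s(Q)$. If $s=1+\sigma$ and $F$ is odd in both
variables, assume that $F|_Q$ vanishes on the axis. Then
$\norm{\nabla\Delta^{-1}F}_{H^{s+1}(Q)}\lesssim\norm{F}_{H^s(Q)}$.
\end{lemma}

\begin{proof}
By (S5) it suffices to write $F=F_1+F_2$, where $F_i$ is supported in
$B_3$, has the parities of $F$, and satisfies
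$\norm{F_i}_{H^s(\{x_i>0\})}\lesssim\norm{F}_{H^s(Q)}$. Let $k=0$ if $F$
is odd in $x_1$, and $k=1$ if it is even. If $s<k+1/2$, then $F_1=0$ will
do, by (S4).

Otherwise $F|_Q$ has a trace $\theta=\partial_1^kF|_{x_1=0}$ in $H^r$ of
the half-plane $x_2>0$, where $r=s-k-1/2$. Extend $\theta$ to the plane
with the parity of $F$ in $x_2$. Either $r=\sigma-1/2<1/2$, or else
$s=1+\sigma$, $k=0$ and $r=\sigma+1/2<3/2$. So (S4) imposes a condition
only in the second case and only for an odd extension, and then $\theta$
vanishes on the axis by assumption. Hence $\theta\in H^r(\R^2)$.

By (S3) there is $F_1\in H^s(\{x_1>0\})$ with
$\partial_1^kF_1|_{x_1=0}=\theta$ and the required bound. Multiply it by a
radial cutoff supported in $B_3$ and equal to $1$ on $B_2$, and take its
odd or even part in $x_2$, according to the parity of $F$. Neither step
changes the trace. Extend $F_1$ to $x_1<0$ with the parity of $F$. Then
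$F_2=F-F_1$ satisfies $\partial_1^kF_2=0$ on the face $x_1=0$ of $Q$, and
(S4) gives the bound for $F_2$.
\end{proof}

For $\by\in L^2(Q;\R^3)$ let $\by^*$ be its mirror extension to $\R^3$: for
$i=1,2$, the component $y_j^*$ is odd in $x_i$ if $j=i$ and even otherwise.
Let $P\by$ be the restriction to $Q$ of the divergence-free part of $\by^*$
in the Helmholtz decomposition of $L^2(\R^3)$. Then $P$ is bounded on
$L^2(Q)$. Put
\[
X_{s+1}=\{\by\in H^{s+1}(Q):\ y_i=0\text{ on }x_i=0,\ i=1,2\}.
\]

\begin{lemma}\label{lem:vector}
Let $\by\in L^2(Q)$ be supported in $B_2$.

(i) Suppose that $\curl\by\in H^s(Q)$ and, if $s=1+\sigma$, that
$(\curl\by)_3=0$ on the axis. Then $P\by\in X_{s+1}$, with norm
$\lesssim\norm{\curl\by}_{H^s(Q)}$.

(ii) Suppose that $d\in H^s(Q)$ and
$\int_Q\by\cdot\nabla\eta=-\int_Qd\,\eta$ for all $\eta\in H^1(Q)$. Then
$\by-P\by\in X_{s+1}$, with norm $\lesssim\norm{d}_{H^s(Q)}$.
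\end{lemma}

\begin{proof}
(i) The tangential components of $\by^*$ are even across each mirror plane,
so $\curl\by^*$ has no singular part there. Each of its components is thus
an odd or even extension of that of $\curl\by$, and only the third is odd
in both variables. Apply Lemma \ref{lem:scalar} to
$P\by=-\curl\Delta^{-1}\curl\by^*$.

(ii) The assumption says that $\divv\by^*$ is the extension of $d$ that is
even in both variables. Apply Lemma \ref{lem:scalar} to
$\by-P\by=\nabla\Delta^{-1}\divv\by^*$.

In both cases the formula defines a field in $H^1(\R^3)$ with the parities
of $\by^*$. Its $i$th component therefore vanishes on $x_i=0$ for $i=1,2$.
\end{proof}

The curvature assumption is used only in the next lemma. Let $\bn_1,\bn_2$
be the normals of the two faces at an edge, with $\bt=\bn_1\times\bn_2$.
On the edge each normal is tangent to the other face.

\begin{lemma}\label{lem:curv}
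Let $\bw$ be $C^1$ in $\cl$ near a point of an edge, and parallel to $\bt$
at that point. Then, at that point,
\begin{equation}\label{curv}
\bt\cdot\curl\bw=\partial_{\bn_1}(\bw\cdot\bn_2)
-\partial_{\bn_2}(\bw\cdot\bn_1),
\end{equation}
where $\bw\cdot\bn_i$ is differentiated along the $i$th face. In
particular, $\bt\cdot\curl\bw=0$ on the edge if $\bw$ is tangent to both
faces.
\end{lemma}

\begin{proof}
We have $\bt\cdot\curl\bw=\bn_2\cdot\partial_{\bn_1}\bw
-\bn_1\cdot\partial_{\bn_2}\bw$. Let $\{i,j\}=\{1,2\}$. The shape operator
of the $i$th face is symmetric and has $\bt$ as an eigenvector, so
$\bt\cdot\partial_{\bn_j}\bn_i=\bn_j\cdot\partial_{\bt}\bn_i=0$. Hence
$\bw\cdot\partial_{\bn_j}\bn_i=0$, and \eqref{curv} follows.
\end{proof}

\subsection{Local Change of Variables}

Fix a point on an edge. Normalise $\rho_1,\rho_2$ and add an affine
function $\rho_3$ vanishing at the point, so that the three gradients form
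a positive orthonormal basis there. The local inverse $\tilde\kappa$ of
$(\rho_1,\rho_2,\rho_3)$ is a $C^4$ chart taking $Q$ to $\Omega$. Put
\[
\kappa_0(x)=\tilde\kappa\Big(x_1,\,x_2,\,
x_3-\sum_{i=1}^2\int_{x_3}^{x_3+x_i}a_i(t)\,dt\Big),\qquad
a_i(t)=\frac{\partial_i\tilde\kappa\cdot\partial_3\tilde\kappa}
{|\partial_3\tilde\kappa|^2}(0,0,t).
\]
Since $a_i\in C^3$ and $a_i(0)=0$, this is again a $C^4$ chart taking $Q$
to $\Omega$, and $D\kappa_0(0)$ is a rotation. On the axis the vectors
$\partial_i\kappa_0=\partial_i\tilde\kappa-a_i\partial_3\tilde\kappa$,
$i=1,2$, are orthogonal to $\bt$.

For small $\epsilon>0$ define, on $B_3$,
\[
\kappa(x)=\kappa_0(\epsilon x),\qquad J=D\kappa,\qquad
b=\epsilon\,\frac{J^\top J}{\det J}.
\]
The matrix $b$ is a fixed $C^3$ function of $\epsilon x$ and $b(0)=I$.
Hence
\begin{equation}\label{bsmall}
\norm{b-I}_{C^3(B_2)}=O(\epsilon).
\end{equation}
The Piola transform of a field $\bw$ is
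$\widehat{\bw}=(\det J)J^{-1}(\bw\circ\kappa)$. The chain rule gives
\begin{equation}\label{piola}
\int_Q\widehat{\bw}\cdot\nabla(\eta\circ\kappa)
=\int_\Omega\bw\cdot\nabla\eta,\qquad
\curl(b\widehat{\bw})=\epsilon\curl\big(J^\top(\bw\circ\kappa)\big)
=\epsilon\,\widehat{\curl\bw}
\end{equation}
for $\bw$ supported in $\kappa(B_2)$ with $\bw,\curl\bw\in L^2(\Omega)$.
In components,
$\widehat w_3=(\partial_1\kappa\times\partial_2\kappa)\cdot(\bw\circ\kappa)$,
and cyclically. So $\bw$ is tangent to the faces of $\Omega$ exactly when
$\widehat{\bw}$ is tangent to those of $Q$. Moreover
$\partial_1\kappa\times\partial_2\kappa$ is parallel to $\bt$ on the axis.
Thus, when $\curl\bw$ is continuous,
\begin{equation}\label{compat}
\bt\cdot\curl\bw=0\ \text{ on the edge}\quad\Longrightarrow\quad
(\curl(b\widehat{\bw}))_3=0\ \text{ on the axis}.
\end{equation}

Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and define
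\[
S\by=P\big((I-b)\zeta\by\big).
\]

\begin{lemma}\label{lem:S}
If $\epsilon$ is small, then $S$ maps each of $L^2(Q)$, $X_1$,
$X_{1+\sigma}$, $X_{2+\sigma}$ to itself with norm at most $1/2$.
\end{lemma}

\begin{proof}
By \eqref{bsmall} and Lemma \ref{lem:vector}(i) the norms are
$O(\epsilon)$, provided that the third component of
$\curl(\zeta\by)-\curl(b\zeta\by)$ vanishes on the axis for
$\by\in X_{2+\sigma}$. For the first term this component is
$\partial_1(\zeta y_2)-\partial_2(\zeta y_1)$, which vanishes there because
$y_i=0$ on $x_i=0$. For the second, $\zeta\by$ is the Piola transform of a
$C^1$ field tangent to both faces, so Lemma \ref{lem:curv} and
\eqref{compat} apply.
\end{proof}

We fix such an $\epsilon$. Constants may depend on it from now on.

\subsection{Weak Solution and Higher Regularity}

Take $\bm W$ from (S6) and subtract its orthogonal projection in
$L^2(\Omega)$ onto $\nabla H^1(\Omega)$. The result $\bw$ satisfies
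$\norm{\bw}_{L^2}\lesssim\norm{\bff}_{L^2}$ and
\begin{equation}\label{weak}
\curl\bw=\bff,\qquad
\int_\Omega\bw\cdot\nabla\eta=0\quad\text{for all }\eta\in H^1(\Omega).
\end{equation}
This is the weak form of \eqref{DCP}. The difference of two solutions is a
gradient orthogonal to all gradients, so $\bw$ is unique.

Suppose that $\bw,\bff\in H^s(\Omega)$ and, if $s=1+\sigma$, that
$\bt\cdot\bff=0$ on the edges. We claim that $\bw\in H^{s+1}(\Omega)$ and
\begin{equation}\label{boot}
\norm{\bw}_{H^{s+1}(\Omega)}\lesssim
\norm{\bff}_{H^s(\Omega)}+\norm{\bw}_{H^s(\Omega)}.
\end{equation}
Taking $s=0,\sigma,1+\sigma$ in turn then proves Theorem \ref{thm:DCP}.

Let $\kappa$ be the chart at a point of an edge, let
$\chi\in C_c^\infty(\kappa(B_1))$, and put $\bz=\widehat{\chi\bw}$. By
\eqref{piola} and \eqref{weak}, Lemma \ref{lem:vector}(ii) applies to $\bz$
with $d=(\det J)(\bw\cdot\nabla\chi)\circ\kappa$. Next,
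\[
\curl(\chi\bw)=\chi\bff+\nabla\chi\times\bw\in H^s(\Omega).
\]
If $s=1+\sigma$, this field is orthogonal to $\bt$ on the edge. Indeed,
$\bw$ is then continuous and tangent to both faces, hence parallel to $\bt$
there. By \eqref{piola} and \eqref{compat}, Lemma \ref{lem:vector}(i)
applies to $b\bz$. Consequently
\[
\bm r:=(\bz-P\bz)+P(b\bz)\in X_{s+1},\qquad
\norm{\bm r}_{H^{s+1}(Q)}\lesssim\norm{\bff}_{H^s}+\norm{\bw}_{H^s}.
\]
Since $\zeta\bz=\bz$, the definition of $\bm r$ says that
\[
\bz=\bm r+S\bz .
\]
By Lemma \ref{lem:S}, $\bz=\sum_{k\ge0}S^k\bm r$ in $L^2(Q)$, and the
series converges in $X_{s+1}$, with sum of norm at most
$2\norm{\bm r}_{H^{s+1}}$. As $J$ is $C^3$, this bounds
$\norm{\chi\bw}_{H^{s+1}}$ by the right side of \eqref{boot}.

At a point of a face the same argument works with a half-space in place of
$Q$, a single reflection, and (S5) in place of Lemma \ref{lem:scalar}. At
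an interior point it works in $\R^3$ with $b=I$ and no reflection. In these
cases there is no condition on an axis to check. A finite partition of
unity on $\cl$ gives \eqref{boot}.\qed

\section{Transport Problem}\label{sec:TP}

Here we prove Theorem \ref{thm:TP}. Extend $\bv$ to $\R^3$ by a fixed
bounded extension operator for $H^{2+\sigma}$. The extension is bounded in
$C^1$, so it has a global $C^1$ flow $\Phi_t$. Put
$L=1+(\max\psi-\min\psi)/m$.

\subsection{Auxiliary Results}

\begin{lemma}\label{lem:lines}
For each $x\in\cl$ there is exactly one $T(x)\ge0$ such that
\begin{equation}\label{entry}
\Phi_{-t}(x)\in\cl\quad\text{for }0\le t\le T(x),\qquad
Y(x):=\Phi_{-T(x)}(x)\in\Gamma .
\end{equation}
The maps $T$ and $Y$ are continuous, $T<L$, and
$Y(\overline{\partial\Omega_0})\subset\partial\partial\Omega_-$. In
particular $\Gamma=Y(\cl)$ is connected.
\end{lemma}

\begin{proof}
By \eqref{mono} the backward trajectory of $x$ stays in $\cl$ for a time at
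most $L-1$. It cannot leave at a point outside $\Gamma$. Indeed, near such
a point $-\bv\cdot\nabla\rho_i\ge0$ on the face $\rho_i=0$, by
\eqref{sign}. Choose a constant vector $\bm e$ with
$\bm e\cdot\nabla\rho_i>0$ there for each $i$. For $\delta>0$ the
trajectories of $-\bv+\delta\bm e$ cannot leave $\cl$ near the point, and
we let $\delta\to0$. On the other hand, a backward trajectory that reaches
$\Gamma$ leaves $\cl$ at once, because $\phi\le-c$. So $T(x)$ exists and is
unique. Condition \eqref{entry} is closed in $(x,T)$, and a bounded
function with closed graph is continuous.

Let $\rho$ be a local defining function of the wall. The Lipschitz function
$\bv\cdot\nabla\rho$ vanishes on $\overline{\partial\Omega_0}$, so
$|\bv\cdot\nabla\rho|\lesssim\rho$ locally in $\cl$. By Gr\"onwall's
inequality, a trajectory through a point of $\overline{\partial\Omega_0}$
stays in that set for as long as it stays in $\cl$. Hence $Y$ maps
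$\overline{\partial\Omega_0}$ into
$\overline{\partial\Omega_0}\cap\Gamma=\partial\partial\Omega_-$.
\end{proof}

Let $M=(0,L)\times\Gamma$ and $\Lambda=(T,Y):\cl\to\overline M$. On
$\overline M$ define
\[
\Psi(t,y)=\Phi_t(y),\qquad G(t,y)=D\Phi_t(y),\qquad A=(D\bv)\circ\Psi .
\]
Then $\Psi\circ\Lambda$ is the identity, $\partial_tG=AG$ and
$G(0,\cdot)=I$. In particular $G$ and $G^{-1}$ are bounded.

Let $\mathcal A$ be one of the algebras $W^{1,3}(\Gamma)$ and
$H^{1+\sigma}(\Gamma)$. If $A\in L^1(0,L;\mathcal A)$ and
$Z_0\in\mathcal A$, then the Picard iteration for $\partial_tZ=AZ$,
$Z(0)=Z_0$ converges in $C([0,L];\mathcal A)$. Its pointwise limit is
$GZ_0$, so
\begin{equation}\label{ode}
\sup_{0\le t\le L}\norm{G(t,\cdot)Z_0}_{\mathcal A}\le
\norm{Z_0}_{\mathcal A}\exp\big(C\norm{A}_{L^1(0,L;\mathcal A)}\big).
\end{equation}
We use this once in each algebra.

\begin{lemma}\label{lem:comp}
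The map $\Lambda$ is a $C^1$ diffeomorphism of $\Omega$ onto an open subset
of the interior of $M$. For $0\le r\le2$,
\[
\norm{F\circ\Psi}_{H^r(M)}\lesssim\norm{F}_{H^r(\R^3)},\qquad
\norm{F\circ\Lambda}_{H^r(\Omega)}\lesssim\norm{F}_{H^r(M)}.
\]
\end{lemma}

\begin{proof}
For $a\in\R$ and $\bm\xi$ tangent to $\Gamma$ at $y$ we have
\begin{equation}\label{DPsi}
D\Psi(t,y)(a,\bm\xi)=G(t,y)\big(a\bv(y)+\bm\xi\big).
\end{equation}
Since $|\bv\cdot\bn|\ge c$ on $\Gamma$, both $D\Psi$ and its inverse are
bounded. Continue $\Gamma$ slightly past its edge and allow all real $t$.
Then $\Psi$ is a local $C^1$ diffeomorphism near each point of
$\overline M$, and its continuous right inverse $\Lambda$ agrees locally
with a local inverse. This proves the first claim, with
$D\Lambda=(D\Psi)^{-1}\circ\Lambda$.

The field $\bv$ is bounded in $C^1$ and crosses $\Gamma$ with normal speed
at least $c$. So the times at which one trajectory meets $\Gamma$ are
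separated by a fixed positive amount, and the number of preimages of a
point under $\Psi$ is bounded. By the change of variables formula,
composition with $\Psi$ or with $\Lambda$ is therefore bounded on $L^q$ and
on $W^{1,q}$ for $1\le q<\infty$.

As $D\bv\in H^{1+\sigma}\subset W^{1,3}$, it follows that $A$ is bounded in
$W^{1,3}(M)\subset L^1(0,L;W^{1,3}(\Gamma))$. By \eqref{ode} and
$\partial_tG=AG$, the matrix $G$ is bounded in $W^{1,3}(M)$. By
\eqref{DPsi} so are $D\Psi$ and its inverse, and hence $D\Lambda$ is
bounded in $W^{1,3}(\Omega)$. For $\Theta=\Psi$ or $\Theta=\Lambda$ and
smooth $F$, the chain rule now gives
\[
\norm{D^2(F\circ\Theta)}_{L^2}\lesssim
\norm{D^2F}_{L^2}\norm{D\Theta}_{L^\infty}^2
+\norm{DF}_{L^6}\norm{D^2\Theta}_{L^3}\lesssim\norm{F}_{H^2}.
\]
By density the estimates hold for $r=2$. Interpolate with $r=0$.
\end{proof}

\subsection{Finding the Solution}

We define $\bff$ by Cauchy's formula,
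\[
\bff=\bm Z\circ\Lambda,\qquad\bm Z(t,y)=G(t,y)\bff_0(y).
\]
This field is continuous on $\cl$ and equals $\bff_0$ on $\Gamma$. The
equation $\partial_t\bm Z=A\bm Z$ is the equation in \eqref{TP}, written in
the coordinates $(t,y)$. If \eqref{edge} holds, then $\bff_0=0$ on
$\partial\partial\Omega_-$, and so $\bff=0$ on
$\overline{\partial\Omega_0}$ by Lemma \ref{lem:lines}.

The functions $\bv|_\Gamma$, $\bn$ and $1/\phi$ are bounded in
$H^2(\Gamma)$. Hence
$\norm{\bff_0}_{H^{1+\sigma}(\Gamma)}\lesssim|g,h|_{1+\sigma}$. By Lemma
\ref{lem:comp}, $A$ is bounded in
$H^{1+\sigma}(M)\subset L^1(0,L;H^{1+\sigma}(\Gamma))$, so \eqref{ode}
gives
\[
\norm{\bm Z}_{L^\infty(M)}\lesssim
\sup_t\norm{\bm Z(t,\cdot)}_{H^{1+\sigma}(\Gamma)}
\lesssim|g,h|_{1+\sigma}.
\]
The same bound holds for $\partial_t\bm Z=A\bm Z$ and
$\partial_t^2\bm Z=(\partial_tA+A^2)\bm Z$ in $L^2(M)$. By (S2) it holds
for $\bm Z$ in $H^{1+\sigma}(M)$, and Lemma \ref{lem:comp} gives
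\eqref{T1}.

To compute the divergence, let $\eta\in C_c^\infty(\Omega)$. Put
$\theta=\eta\circ\Psi$ on $\Lambda(\Omega)$ and $\theta=0$ elsewhere. Then
$\theta$ is $C^1$, with compact support in the interior of $M$. The
trajectories in \eqref{entry} lie in $\cl$, where $\divv\bv=0$. So on
$\Lambda(\Omega)$ we have $\det G=1$, and the Jacobian of $\Psi$ is
$|\phi|=-\phi$ by \eqref{DPsi}. Also
$\phi\bm Z=D\Psi\,(h,-\bn\times\nabla_Tg)$ by \eqref{f0} and \eqref{DPsi}.
Therefore
\[
\int_\Omega\bff\cdot\nabla\eta\,dx
=\int_M\big((\bn\times\nabla_Tg)\cdot\nabla_T\theta
-h\,\partial_t\theta\big)\,dt\,dS=0.
\]
Here the first term integrates to zero over $\Gamma$ by Stokes' theorem,
and the second over $(0,L)$ because $h$ does not depend on $t$. Thus
$\divv\bff=0$.

\subsection{Difference of Solutions}

Let $\bff^{(1)},\bff^{(2)}\in H^{1+\sigma}(\Omega)$ be any solutions of
\eqref{TP} for two triples $(\bv^{(j)},g^{(j)},h^{(j)})$. Then
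\[
(\bv^{(1)}\cdot\nabla)[\bff]=([\bff]\cdot\nabla)\bv^{(1)}+\bm R,\qquad
\bm R=(\bff^{(2)}\cdot\nabla)[\bv]-([\bv]\cdot\nabla)\bff^{(2)}.
\]
Apply the divergence theorem to $e^{-\lambda\psi}|[\bff]|^2\bv^{(1)}$, with
$\lambda>0$. By \eqref{sign} and \eqref{mono},
\[
\big(\lambda m-2\norm{D\bv^{(1)}}_{L^\infty}\big)
\int_\Omega e^{-\lambda\psi}|[\bff]|^2
\le\int_\Gamma e^{-\lambda\psi}|\phi|\,|[\bff_0]|^2
+2\int_\Omega e^{-\lambda\psi}|\bm R|\,|[\bff]|.
\]
A fixed large $\lambda$ gives
$\norm{[\bff]}_{L^2(\Omega)}\lesssim
\norm{[\bff_0]}_{L^2(\Gamma)}+\norm{\bm R}_{L^2(\Omega)}$.
For equal triples this proves uniqueness. In general,
\[
\norm{\bm R}_{L^2}\le\norm{\bff^{(2)}}_{L^\infty}\norm{D[\bv]}_{L^2}
+\norm{D\bff^{(2)}}_{L^3}\norm{[\bv]}_{L^6}
\lesssim\norm{\bff^{(2)}}_{H^{1+\sigma}}\norm{[\bv]}_{H^1},
\]
while $\phi[\bff_0]=[h]\bv^{(1)}-\bn\times\nabla_T[g]+h^{(2)}[\bv]$.
Estimate \eqref{T2} follows from \eqref{T1} and the trace inequality
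$\norm{[\bv]}_{L^2(\Gamma)}\lesssim\norm{[\bv]}_{H^1(\Omega)}$. This
completes the proof of Theorem \ref{thm:TP}, and with it that of Theorem
\ref{thm:main}.\qed

\section{Irrotational Solutions}\label{sec:irr}

A constant axial flow in a right cylinder over a simply connected $C^4$
base satisfies the hypotheses of Theorem \ref{thm:main}. More examples are
given in \cite[Section 6]{Seth}. We end by showing that nothing is lost in
requiring $\phi\le-c$, rather than $\phi<0$, on the open face
$\partial\Omega_-$. If only the weaker condition holds, then the continuous
function $\phi|_\Gamma$ vanishes at a point of the edge.

\begin{proposition}\label{prop:nec}
Let $\Omega$ be admissible, and let $\bv_0\in H^{2+\sigma}(\Omega)$ be an
irrotational solution of \eqref{E1}--\eqref{E3} with $\phi=0$ on
$\partial\Omega_0$. Suppose that $\phi|_\Gamma$ vanishes at some
$x_0\in\partial\partial\Omega_-$. Then there are arbitrarily small data
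satisfying \eqref{edge} for which \eqref{E1}--\eqref{E3}, \eqref{BC} have
no solution in $H^{2+\sigma}(\Omega)$.
\end{proposition}

\begin{proof}
At $x_0$ the field $\bv_0$ is parallel to $\bt$. By \eqref{curv}, the
derivative of $\phi|_\Gamma$ perpendicular to the edge vanishes there. So
$\phi=o(\ell)$ along a curve in $\Gamma$ that leaves $x_0$ in this
direction, $\ell$ being arc length. Take $h=0$ and $g=\delta\rho^2$, where
$\delta>0$ and $\rho\in C^4(\Gamma)$ vanishes on the edge with nonzero
gradient. Then \eqref{edge} holds, and $|\nabla_Tg|\gtrsim\delta\ell$ along
the curve. By \eqref{Lamb} a solution would satisfy
$\phi\curl\bv=-\bn\times\nabla_Tg$ on $\Gamma$. Its vorticity would be
unbounded, which is impossible for $\bv\in H^{2+\sigma}(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alber} H.-D. Alber, \emph{Existence of threedimensional, steady,
inviscid, incompressible flows with nonvanishing vorticity}, Math. Ann.
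292 (1992), 493--528.

\bibitem{BV} M. Bruveris and F.-X. Vialard, \emph{On completeness of groups
of diffeomorphisms}, arXiv:1403.2089.

\bibitem{BW} B. Buffoni and E. Wahl\'en, \emph{Steady three-dimensional
rotational flows: an approach via two stream functions and Nash--Moser
iteration}, Anal. PDE 12 (2019), 1225--1258.

\bibitem{CX} C. Chen and C. Xie, \emph{Three dimensional steady subsonic
Euler flows in bounded nozzles}, arXiv:1305.2242.

\bibitem{FP} N. Filonov and A. Prokhorov, \emph{Regularity of
electromagnetic fields in convex domains}, arXiv:1501.07081.

\bibitem{GiR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods
for Navier--Stokes Equations}, Springer, 1986.

\bibitem{GR58} H. Grad and H. Rubin, \emph{Hydromagnetic equilibria and
force-free fields}, Proc. 2nd UN Conf. on the Peaceful Uses of Atomic
Energy, vol.~31, 1958, 190--197.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth
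Domains}, Pitman, 1985.

\bibitem{GW} Y. Guo and Y. Wang, \emph{Stability of inflow problem for
hyperbolic systems}, arXiv:2604.17334.

\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, \emph{On the regularity
of the composition of diffeomorphisms}, arXiv:1107.0488.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary
Value Problems and Applications I, II}, Springer, 1972.

\bibitem{Meyers} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of
solutions of second order elliptic divergence equations}, Ann. Scuola Norm.
Sup. Pisa (3) 17 (1963), 189--206.

\bibitem{Molinet} L. Molinet, \emph{On the existence of inviscid
compressible steady flows through a three-dimensional bounded domain},
Adv. Differential Equations 4 (1999), 493--528.

\bibitem{Seth} D. S. Seth, \emph{Steady three-dimensional ideal flows with
nonvanishing vorticity in domains with edges}, arXiv:2006.10397.

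\bibitem{TX} C. Tang and Z. Xin, \emph{Existence of solutions for three
dimensional stationary incompressible Euler equations with nonvanishing
vorticity}, Chinese Ann. Math. Ser. B 30 (2009), 803--830.

\bibitem{WY} S. Weng and C. Yao, \emph{Subsonic Euler flows in a
three-dimensional finitely long cylinder with arbitrary cross section},
arXiv:2401.07030.

\end{thebibliography}
\end{document}
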